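\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\rO}{\mathrm{O}}
\newcommand{\rSO}{\mathrm{SO}}

\begin{document}

\title[Components of the bato variety]{The components of the bato variety\\ via symmetric polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ribot's theorem that the irreducible components of the variety of basis-aligned two-orthogonal (bato) tensors correspond to the isotopy classes of maximal partial Latin hyperrectangles. For each class we write down one polynomial, which vanishes identically on the corresponding component and on no other. The argument needs neither complex tensors nor limits. It also shows that a tensor in the bato variety is itself bato whenever no flattening has a repeated nonzero singular value.
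\end{abstract}
\maketitle

\section{Introduction}

Orthogonal changes of basis make any real matrix diagonal, by the singular value decomposition. For a tensor of higher order, the Tucker decomposition \cite{DDV} achieves less: it gives a core tensor with orthogonal slices, and this core is usually dense. Bato tensors, introduced in \cite{RHST} and studied in \cite{Ribot}, are those with a core whose parallel slices have disjoint supports.

\begin{definition}[Bato]
A set $L\subseteq[n_1]\times\cdots\times[n_d]$ is a \emph{partial Latin hyperrectangle} if no two of its elements differ in exactly one coordinate. It is \emph{maximal} if no other such set contains it. Let $V_L\subseteq\R^{n_1\times\cdots\times n_d}$ be the space of tensors that vanish outside $L$, and put
\[
X_L=\bigl(\rO(n_1)\times\cdots\times\rO(n_d)\bigr)\cdot V_L .
\]
The union $X$ of the sets $X_L$ is the set of \emph{basis-aligned two-orthogonal} (\emph{bato}) tensors. Its Zariski closure $\overline X$ is the \emph{bato variety}.
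\end{definition}

A set $K$ is an \emph{isotope} of $L$, written $K\sim L$, if $K=(\sigma_1\times\cdots\times\sigma_d)(L)$ for some permutations $\sigma_k$ of $[n_k]$. Permutation matrices are orthogonal, so $K\sim L$ implies $X_K=X_L$. Our purpose is to give a simpler proof of the following classification.

\begin{theorem}[{Ribot \cite[Theorem 1.7 and Corollary 4.11]{Ribot}}]\label{thm:main}
The map $L\mapsto\overline{X_L}$ induces a bijection from the isotopy classes of maximal partial Latin hyperrectangles in $[n_1]\times\cdots\times[n_d]$ to the irreducible components of the bato variety. Moreover, for all partial Latin hyperrectangles $L$ and $M$,
\begin{equation}\label{eq:containment}
\overline{X_M}\subseteq\overline{X_L}
\quad\Longleftrightarrow\quad
M\text{ is contained in an isotope of }L.
\end{equation}
\end{theorem}

The difficulty lies in the forward implication of \eqref{eq:containment}. Over $\R$, a point in the Zariski closure of a set need not be a limit of points of that set. Ribot therefore passes to complex tensors and complex orthogonal groups, where Chevalley's theorem supplies a sequence converging to a test tensor in $V_M$. The supports are then compared by matching the eigenvalues of Gram matrices along a subsequence and taking limits of spectral projectors.

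We replace these steps by the evaluation of one polynomial. Call a tensor \emph{separated} if none of its $d$ mode flattenings has a repeated nonzero singular value.

\begin{theorem}\label{thm:equation}
For every partial Latin hyperrectangle $L$ there is an explicit polynomial $F_L$ on $\R^{n_1\times\cdots\times n_d}$ such that, for any separated tensor $\cT$ and any Tucker core $\cS$ of $\cT$, the following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\cT\in X_L$;
\item $\cT\in\overline{X_L}$;
\item $F_L(\cT)=0$;
\item the support of $\cS$ is contained in an isotope of $L$.
\end{enumerate}
\end{theorem}

The idea is to multiply the squared distances from $\cS$ to the spaces $V_K$ over all $K\sim L$. Once the entries of $\cS$ are weighted by suitable differences of eigenvalues, each factor is a polynomial in $\cT$ and the eigenvalues of its Gram matrices. The product is symmetric in those eigenvalues, so it is a polynomial in $\cT$ alone.

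The equivalence of (i) and (ii) for all tensors is conjectured in \cite[Conjecture 4.4]{Ribot}. It is known for orthogonally decomposable tensors, whose equations are given in \cite{BDHR}. Theorem~\ref{thm:equation} proves it for every $L$, but only for separated tensors.

From \cite{Ribot} we keep the parametrization that gives irreducibility, the use of a separated test tensor, and the idea of isolating core entries with spectral projectors. That Latin supports, also called free supports, give diagonal Gram matrices goes back to Sjamaar \cite[Lemma 7.1]{Sjamaar} and Franz \cite[Proposition 2.2]{Franz}; it is used in \cite{nonfree} to rule out such supports. Our matrices $P_{k,a}$ below are the numerators in Sylvester's classical formula for spectral projectors \cite[\S6.1]{HJ}. The new step is to assemble them into $F_L$. No result of \cite{Ribot} is assumed.

Section~\ref{sec:background} fixes notation. Section~\ref{sec:variety} constructs $F_L$ and proves Theorems~\ref{thm:equation} and~\ref{thm:main}. Section~\ref{sec:decompositions}, which is not needed for those proofs, recovers the other four theorems in the introduction of \cite{Ribot}.

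\section{Background on tensors}\label{sec:background}

We write $[n]=\{1,\dots,n\}$, and $\bi=(i_1,\dots,i_d)$ always ranges over $[n_1]\times\cdots\times[n_d]$. The \emph{support} of a tensor $\cS=(s_\bi)$ is $\{\bi\mid s_\bi\neq0\}$, and $\|\cS\|^2=\sum_\bi s_\bi^2$.

\subsection*{Gram matrices}
A tuple of matrices acts on tensors factor by factor. If $U=(U^{(1)},\dots,U^{(d)})$ and $U^{(k)}\in\rO(n_k)$ has columns $\bu^{(k)}_a$, then
\[
\cT=U\cdot\cS=\sum_\bi s_\bi\,\bu^{(1)}_{i_1}\otimes\cdots\otimes\bu^{(d)}_{i_d}.
\]
The \emph{mode-$k$ flattening} $T^{(k)}$ is the matrix whose $a$-th row lists the slice $i_k=a$ of $\cT$. Its \emph{Gram matrix} is $G_k(\cT)=T^{(k)}{T^{(k)}}^\top$. Thus $\cT$ is separated when every nonzero eigenvalue of every $G_k(\cT)$ is simple. We have $T^{(k)}=U^{(k)}S^{(k)}W^\top$, where the orthogonal matrix $W$ is the Kronecker product of the $U^{(\ell)}$ with $\ell\ne k$. Hence
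\[
G_k(\cT)=U^{(k)}G_k(\cS){U^{(k)}}^\top .
\]

\subsection*{Tucker decompositions}
The expression $\cT=U\cdot\cS$ is a \emph{Tucker decomposition}, with \emph{core} $\cS$, if all the matrices $G_k(\cS)$ are diagonal. In that case the vectors $\bu^{(k)}_a$ form an orthonormal eigenbasis of $G_k(\cT)$, with eigenvalues
\begin{equation}\label{eq:eigenvalues}
\lambda_{k,a}=\sum_{\bi\,:\,i_k=a}s_\bi^2 .
\end{equation}
If $L$ is a partial Latin hyperrectangle and $\cS\in V_L$, then distinct rows of $S^{(k)}$ have disjoint supports. So $U\cdot\cS$ is a Tucker decomposition for every tuple $U$ of orthogonal matrices.

\subsection*{Symmetric polynomials}
Over any commutative ring, a symmetric polynomial can be written uniquely as a polynomial in the elementary symmetric polynomials \cite[Chapter IV, \S6]{Lang}. Applying this to one block at a time, a polynomial that is symmetric in each of several blocks of variables is a polynomial in the elementary symmetric polynomials of the blocks.

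\section{The bato variety}\label{sec:variety}

\subsection{An equation for each support}

\begin{lemma}\label{lem:polynomial}
For every partial Latin hyperrectangle $L$ there is a polynomial $F_L$ on $\R^{n_1\times\cdots\times n_d}$ such that every Tucker decomposition $\cT=U\cdot\cS$ satisfies
\begin{equation}\label{eq:F}
F_L(\cT)=\prod_{K\sim L}\ \sum_{\bi\notin K}(\delta_\bi s_\bi)^2,
\qquad\text{where}\quad
\delta_\bi=\prod_{k=1}^d\ \prod_{b\neq i_k}(\lambda_{k,i_k}-\lambda_{k,b}).
\end{equation}
\end{lemma}

\begin{proof}
For each $k\in[d]$, take a block of variables $x_{k,1},\dots,x_{k,n_k}$. Define
\[
P_{k,a}=\prod_{b\neq a}\bigl(G_k(\cT)-x_{k,b}I_{n_k}\bigr),
\qquad
H(\cT,x)=\prod_{K\sim L}\ \sum_{\bi\notin K}\bigl\|(P_{1,i_1},\dots,P_{d,i_d})\cdot\cT\bigr\|^2 .
\]
Then $H$ is a polynomial in $x$ and the entries of $\cT$. Permuting the $k$-th block by $\sigma$ turns $P_{k,a}$ into $P_{k,\sigma(a)}$, and so it permutes the factors of $H$. Hence $H$ is a polynomial in the entries of $\cT$ and the elementary symmetric polynomials of the blocks.

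Let $F_L(\cT)$ be the value of $H$ when each block is set to the eigenvalues of the corresponding $G_k(\cT)$, in any order. The elementary symmetric polynomials of these eigenvalues are, up to sign, the coefficients of the characteristic polynomial of $G_k(\cT)$. Therefore $F_L$ is a polynomial in the entries of $\cT$.

Given a Tucker decomposition, choose the order $x_{k,b}=\lambda_{k,b}$. Then $P_{k,a}$ kills $\bu^{(k)}_b$ for each $b\neq a$, and it multiplies $\bu^{(k)}_a$ by $\prod_{b\neq a}(\lambda_{k,a}-\lambda_{k,b})$. This holds whether or not the eigenvalues are distinct. Thus
\[
(P_{1,i_1},\dots,P_{d,i_d})\cdot\cT=\delta_\bi s_\bi\,\bu^{(1)}_{i_1}\otimes\cdots\otimes\bu^{(d)}_{i_d},
\]
and taking squared norms gives \eqref{eq:F}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equation}]
Clearly (i) implies (ii). Every tensor in $X_L$, separated or not, has a Tucker core in $V_L$, and for that core the factor $K=L$ in \eqref{eq:F} is zero. So $F_L$ vanishes on $X_L$, and (ii) implies (iii).

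Assume (iii). By \eqref{eq:F}, there is an isotope $K$ of $L$ with $\delta_\bi s_\bi=0$ for all $\bi\notin K$. If $s_\bi\neq0$, then each eigenvalue $\lambda_{k,i_k}$ is positive by \eqref{eq:eigenvalues}, hence simple. So $\delta_\bi\neq0$, which forces $\bi\in K$. This is (iv). Finally, (iv) implies (i) because $X_K=X_L$ for $K\sim L$.
\end{proof}

\begin{example}[Rank-one matrices]
Take $2\times2$ matrices and $L=\{(1,1)\}$, whose isotopes are the four singletons. For a diagonal core with entries $s_1,s_2$, put $\Delta=(s_1^2-s_2^2)^2=\|\cT\|^4-4\det(\cT)^2$. Then $\delta_{11}=\delta_{22}=\Delta$, and
\[
F_L(\cT)=\Delta^8s_1^2s_2^2(s_1^2+s_2^2)^2=\Delta^8\,\|\cT\|^4\det(\cT)^2 .
\]
On separated matrices, $F_L=0$ is the usual condition $\det(\cT)=0$. The identity matrix shows that (iii) does not imply (ii) without the separation hypothesis.
\end{example}

\subsection{Irreducible components}

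\begin{proof}[Proof of Theorem~\ref{thm:main}]
We begin with \eqref{eq:containment}. If $M\subseteq K\sim L$, then $X_M\subseteq X_K=X_L$. Conversely, suppose that $\overline{X_M}\subseteq\overline{X_L}$. Let $\cS$ have support $M$, with distinct powers of $2$ as its nonzero entries. It is its own Tucker core. For fixed $k$, the eigenvalues \eqref{eq:eigenvalues} are sums of disjoint sets of powers of $4$, so the nonzero ones are distinct. Thus $\cS$ is a separated tensor in $\overline{X_L}$, and Theorem~\ref{thm:equation} places $M$ inside an isotope of $L$.

Diagonal sign matrices preserve $V_L$, so $X_L$ is the image of the irreducible variety $\rSO(n_1)\times\cdots\times\rSO(n_d)\times V_L$ under the polynomial map $(U,\cS)\mapsto U\cdot\cS$. Hence $\overline{X_L}$ is irreducible.

The bato variety is the finite union of the $\overline{X_L}$, with one maximal $L$ from each isotopy class. None of these varieties contains another: by \eqref{eq:containment}, $\overline{X_M}\subseteq\overline{X_L}$ gives $M\subseteq K\sim L$, and $M=K$ if $M$ is maximal. So they are exactly the irreducible components.
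\end{proof}

\begin{example}[Binary tensors]
In format $2\times2\times2$, the two maximal classes are represented by $M=\{111,222\}$ and $L=\{111,122,212,221\}$. The isotopes of $L$ are $L$ and its complement. The test tensor $\cS=\be_1^{\otimes3}+2\be_2^{\otimes3}\in V_M$ has eigenvalues $1$ and $4$ in each mode, so $\delta_\bi=\pm27$ for all $\bi$. Hence $F_L(\cS)=54^2\cdot27^2\neq0$, which certifies that $\overline{X_M}\not\subseteq\overline{X_L}$.
\end{example}

\section{Bato decompositions}\label{sec:decompositions}

For completeness we derive \cite[Theorems 1.3--1.6]{Ribot} in the present notation. Their original proofs are already short and we follow them, except that Theorem~\ref{thm:equation} now identifies the component through a truncation.

A \emph{bato decomposition} is the sum of the nonzero terms of $U\cdot\cS$, where $\cS\in V_L$ for a partial Latin hyperrectangle $L$. The \emph{bato rank} of a tensor is the least number of terms in such a decomposition. A statement holds \emph{generically} if, for each $L$, it holds for all $U$ and all $\cS$ outside a proper algebraic subset of $V_L$. A \emph{critical approximation} of $\cT$ on a variety is a smooth point $\tilde\cT$ whose tangent space is orthogonal to $\cT-\tilde\cT$.

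\begin{proposition}[Ribot]\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item A tensor is bato if and only if it has a Tucker decomposition whose nonzero terms are all critical rank-one approximations.
\item Generically, a bato decomposition is unique up to the order of its terms.
\item Generically, any $r$ terms of a bato decomposition of $\cT$ sum to a critical approximation of $\cT$ on the Zariski closure of the set of tensors of bato rank at most $r$.
\item If $n_1\le\cdots\le n_d$, $N=n_1\cdots n_{d-1}$ and $m=\min\{n_d,N\}$, then
\[
\dim\overline X=N+\sum_{k=1}^{d-1}\binom{n_k}2+n_dm-\binom{m+1}2 .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Work in the bases of a Tucker decomposition. At the nonzero term indexed by $\bi$, the tangent space to the rank-one tensors is spanned by the basis tensors whose index differs from $\bi$ in at most one coordinate. So this term is critical precisely when no index in the support differs from $\bi$ in exactly one coordinate.

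(b) If $a\neq b$ and $a$ occurs as a $k$-th coordinate in $L$, then $\lambda_{k,a}-\lambda_{k,b}$ is a nonzero polynomial on $V_L$. So $\cT=U\cdot\cS$ is generically separated. The nonzero terms of any Tucker decomposition of a separated tensor are its nonzero orthogonal projections onto the lines $E_1\otimes\cdots\otimes E_d$, where $E_k$ is an eigenspace of $G_k(\cT)$ with nonzero eigenvalue. These depend only on $\cT$.

(c) By orthogonal invariance, assume $\cT=\cS\in V_L$. Its truncation $\tilde\cS$ to a set $M\subseteq L$ of size $r$ is generic in $V_M$, so it is separated and has support $M$. By Theorem~\ref{thm:equation}, $\overline{X_M}$ is the only one of the varieties $\overline{X_K}$ with $|K|\le r$ that contains $\tilde\cS$. By generic smoothness and equivariance of the parametrization of $X_M$, the point $\tilde\cS$ is smooth and its tangent space is the image of the differential. This image is spanned by $V_M$ and the tensors obtained by applying a skew-symmetric matrix to one factor of $\tilde\cS$. All of these vanish on $L\setminus M$, since $L$ is Latin. So they are orthogonal to $\cS-\tilde\cS$.

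(d) Suppose that the $k$-th coordinate takes $m_k$ values on $L$. Then $X_L$ is parametrized by $|L|$ coefficients and $m_k$ orthonormal vectors in each $\R^{n_k}$. By (b), a generic fiber is finite, since only signs and labels can change. Hence
\[
\dim\overline{X_L}=|L|+\sum_{k=1}^d\sum_{j=1}^{m_k}(n_k-j).
\]
An element of $L$ is determined by its first $d-1$ coordinates, so $|L|\le N$ and $m_d\le m$. Together with $m_k\le n_k$, this gives the stated value as an upper bound. To attain it, extend each $(i_1,\dots,i_{d-1})$ by the $i_d\in[m]$ congruent to $i_1+\cdots+i_{d-1}$ modulo $m$. This set is Latin because $m\ge n_k$ for $k<d$. While some value in $[m]$ is unused as a last coordinate, another is repeated, since $m\le N$; replace one occurrence of it by the unused value. The set stays Latin, and we end with $|L|=N$, $m_d=m$ and $m_k=n_k$ for $k<d$.
\end{proof}

\end{document}
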